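\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\def\A{\mathbb{A}}
\def\B{\mathbb{B}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\def\ee{\mathfrak{e}}
\def\softO{\widetilde{O}}
\def\Id{\mathbf{Id}}
\def\brem{\mathbin{\mathrm{rem}}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\bF{\mathbf{F}}
\def\bQ{\mathbf{Q}}
\def\bT{\mathbf{T}}
\def\bU{\mathbf{U}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bc{\mathbf{c}}
\def\bq{\mathbf{q}}
\def\br{\mathbf{r}}
\def\bv{\mathbf{v}}
\newcommand{\id}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
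\newtheorem{example}[theorem]{Example}
\numberwithin{algorithm}{section}

\title{Lifting lexicographic Gr\"obner bases in two variables\\ in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $\mm$-adic lifting algorithm for the lexicographic
Gr\"obner basis of a zero-dimensional ideal in two variables, with arbitrary
multiplicities and in arbitrary coordinates. For a fixed number of equations of
degree $d$, doubling the precision takes $\softO(d^{(\omega+3)/2})$ ring
operations, as it does for simple solutions. Over the integers, the whole
lifting then runs in time almost linear in the size of its input and output.
\end{abstract}

\noindent\textbf{Keywords:} \textit{primary components, $\mm$-adic algorithm,
Gr\"obner bases, modular composition}

\section{Introduction}

The lexicographic Gr\"obner basis of a bivariate system records its solutions
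together with the local algebra at each of them. Over $\Q$ or over a function
field its coefficients are large, and a standard remedy is to compute it modulo
a prime and lift the result. For simple solutions, very efficient lifting
algorithms are known~\cite{LMS13}. Schost and St-Pierre~\cite{ScSt24} gave a
Newton iteration that also handles multiple solutions, at a much higher cost,
and they asked whether this cost could be lowered to that of~\cite{LMS13} when
both methods apply. We show that it can, and that multiple solutions can be
treated at the same cost per iteration.

\paragraph{Our problem and our main result}
The setting is that of~\cite{ScSt24}. Let $\A$ be a domain with fraction field
$\K$. Let $f_1,\dots,f_t\in\A[x,y]$ have degree at most $d$, and let $J$ be the
ideal they generate in $\K[x,y]$. Let $I$ be the intersection of one or more
isolated zero-dimensional primary components of $J$. Equivalently, $I$ has
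dimension zero and $J=II'$ for some ideal $I'$ with $I+I'=\id{1}$.

We write $\G=(g_0,\dots,g_s)$ for the reduced Gr\"obner basis of $I$ for the
lexicographic order with $y\succ x$. The initial term of $g_i$ is
$x^{m_i}y^{n_i}$, with
\[
0=m_0<m_1<\dots<m_s,\qquad n_0>n_1>\dots>n_s=0 .
\]
There are $\delta=\dim_\K\K[x,y]/I$ monomials under this staircase, so that the
dense representation of $\G$ has $(s+1)\delta$ coefficients.

\begin{definition}[\cite{ScSt24}]\label{def:good}
A maximal ideal $\mm\subset\A$, with residue field $\F$, is {\bf good} if $\G$
has coefficients in the localization $\A_\mm$, and if $\G\brem\mm$ generates the
intersection of some isolated primary components of
$\id{f_1\brem\mm,\dots,f_t\brem\mm}\subset\F[x,y]$.
\end{definition}

(That the components are isolated is condition ${\sf A}_2$ in~\cite{ScSt24}.)
Given a good $\mm$, the basis $\G\brem\mm$ and an integer $K=2^k$, the problem is
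to compute $\G\brem\mm^K$. The main theorem of~\cite{ScSt24} solves it with
\begin{equation}\label{eq:old}
\softO\big(s^2n_0m_s+t\delta(d^2+dm_s+s\delta+\delta^{\omega-1})\big)
\end{equation}
operations in $\A/\mm^{2^i}$ for each $i=1,\dots,k$, where $\omega$ is an
exponent for matrix multiplication. To this one adds the time to reduce the
coefficients of the $f_j$'s modulo $\mm^{2^i}$, written $T_{2^i}$ per
coefficient. In the whole paper, we set
\[
\tau=\min(t,s).
\]

\begin{theorem}\label{thm:main}
Let $\mm$ be good and let $K=2^k$. Given $\G\brem\mm$, one can compute
$\G\brem\mm^K$ deterministically, with the following cost:
\begin{itemize}
\item $\softO\big(t\min(d^2+dm_s,\ d^{(\omega+3)/2})+t\tau^{\omega-1}\delta\big)$
  operations in $\A/\mm^{2^i}$, for $i=1,\dots,k$;
\item $O(td^2T_{2^i})$ steps for coefficient reduction, for $i=1,\dots,k$;
\item once only, to read the input basis and write the output basis,
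  $\softO\big((sn_0)^{(\omega-1)/2}\delta+t\tau^{\omega-2}s\delta\big)$
  operations in $\A/\mm^K$.
\end{itemize}
\end{theorem}

We always have $s\le n_0\le d$, $\delta\le d^2$ and $s\in O(\sqrt\delta)$
(Lemma~\ref{lem:bounds}). Hence the first item is smaller than~\eqref{eq:old} by
a factor of order at least $\sqrt\delta$ in all cases, and at least $\delta$ when
$t$ is bounded. The last item never exceeds~\eqref{eq:old}. For bounded $t$, an
iteration takes $\softO(d^{(\omega+3)/2})$ operations, whatever the staircase and
the multiplicities.

The exponent $(\omega+3)/2$ comes from modular composition alone. Over the
integers, this obstacle can be removed.

\begin{theorem}\label{thm:bits}
Let $\A=\Z$, let $\mm=\id{p}$ be good, let $K=2^k$, and fix $\epsilon>0$. Given
$f_1,\dots,f_t$ modulo $p^K$ and $\G\brem p$, one can compute $\G\brem p^K$
deterministically using
\[
O\Big(\big((td^2+t\tau^{\omega-2}s\delta)\,K\log p\big)^{1+\epsilon}\Big)
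\]
bit operations. If $t$ is bounded, or if $s$ is bounded, this is
$O(((td^2+s\delta)K\log p)^{1+\epsilon})$, which is almost linear in the dense
size of the input and output.
\end{theorem}

\begin{remark}\label{rem:primary}
If $I$ is the $\id{x,y}$-primary component of $J$, the first two items of
Theorem~\ref{thm:main} can be replaced by
$\softO(t\delta(m_s+\tau^{\omega-1}))$ operations and $O(t\delta m_sT_{2^i})$
steps. The number of operations given in~\cite{ScSt24} for this case is
$\softO(s^2n_0m_s+t\delta^2(m_s+\delta^{\omega-2}))$.
\end{remark}

\begin{example}
For two generic equations we have $s=n_0=1$ and $m_s=\delta=d^2$. The cost of an
iteration is evaluated at $\softO(d^5)$ in~\cite{ScSt24}; ours is
$\softO(d^{(\omega+3)/2})$, as in~\cite{LMS13}. For two equations with arbitrary
singularities, the bit cost in Theorem~\ref{thm:bits} is at most
$O((d^3K\log p)^{1+\epsilon})$, and it is $O((d^2K\log p)^{1+\epsilon})$ when $s$
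is bounded.
\end{example}

When $t$ and $s$ are both large, our bound is not almost linear: the size
$s\delta$ of the output is multiplied by $t\tau^{\omega-2}$.
Remark~\ref{rem:lci} removes this factor by randomization for local complete
intersections, but we have not been able to remove it in general.

\paragraph{Newton iteration for simple solutions}
The $p$-adic lifting of radical ideals in shape position goes back to
Trinks~\cite{Trinks84}. It was developed for geometric
resolutions~\cite{GiLeSa01} and for triangular sets~\cite{Schost03}. In two
variables, Lebreton, Mehrabi and Schost~\cite{LMS13} combined it with modular
composition. Mehrabi and Schost~\cite{MeSc16} extended this to singular solutions
by deflation, but their output does not describe the local algebras.

\paragraph{Lifting with multiplicities}
The algorithms of Winkler~\cite{Winkler88} and Arnold~\cite{Arnold03} accept
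general inputs and gain one $p$-adic digit at a time. The iteration
of~\cite{ScSt24} converges quadratically. Following an idea from~\cite{HaMoSz17},
it linearizes the problem in $\Theta(\delta)$ unknowns, the parameters of Conca
and Valla~\cite{CoVa08}. It is the lifting step in the complete algorithms
of~\cite{ScSt23,ScSt25}, and we know of no faster one in the literature. For
bounded $t$, the bit complexity in~\cite{ScSt23} has the factor
$d^2\delta+d\delta^2+s^2\delta^2$ in front of the height of the output. The
corresponding factor in Theorem~\ref{thm:bits} is $(d^2+s\delta)^{1+\epsilon}$.

\paragraph{Euclidean algorithms}
Over a field, Moroz and Schost~\cite{MoSc16} compute truncated resultants by a
half-gcd algorithm, whose transition matrices move along the ideals
$\id{f_1,f_2}:x^i$ modulo a power of $x$. Dahan~\cite{Dahan22,Dahan24} uses
Euclidean techniques to compute lexicographic bases modulo a univariate
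polynomial. For generic bivariate ideals and a degree order, van der Hoeven and
Larrieu~\cite{HoLa19} obtain normal forms in softly linear time from a concise
representation of the basis.

\paragraph{Our contribution}
We do not use the Conca--Valla parameters. Lazard's theorem~\cite{Lazard85}
gives a chain of ideals from $I$ to $\id{1}$, with one link for each stair of the
staircase. We show that each link can be crossed with $t+1$ generators, by a
rank-one transformation. We also show that the two polynomials defining the link
can be lifted by solving a linear equation in two unknowns, with no assumption of
squarefreeness or coprimality. The links are then composed by divide-and-conquer,
on the model of~\cite{MoSc16}. All computations take place modulo triangular sets
whose quotients have rank $O(\delta)$, built from cubes of the current
approximations. The resulting tree of matrices also computes normal forms, and
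this is how we recover $\G$.

\paragraph{Leitfaden}
Section~\ref{sec:tri} collects two algorithms for triangular sets, both adapted
from known ones. Section~\ref{sec:gb} describes the chain of ideals and the data
that we lift. Section~\ref{sec:trans} constructs the transition matrices, and
Section~\ref{sec:red} uses them to compute normal forms. The theorems are proved
in Section~\ref{sec:newton}.

\paragraph{Computational model}
As in~\cite{ScSt24}, we count ring operations, invertibility tests and
inversions, and choosing a preimage of a residue class costs one operation. So
does reduction modulo a smaller power of $\mm$; operations in $\F$ are thus
counted as operations in $\A/\mm^\lambda$. The $\softO$ notation hides factors
polylogarithmic in $t$, $d$ and the current precision. (The last of these is
absent from~\cite{ScSt24}, and has no effect on bit complexity statements.) We
take $2\le\omega\le3$ such that $n\times n$ matrices over any ring can be
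multiplied in $O(n^\omega)$ operations. Standard facts on fast polynomial
arithmetic are taken from~\cite{GaGe13}. Bit complexity refers to a RAM.

\paragraph{Notation}
A polynomial has \emph{bidegree less than} $(a_x,a_y)$ if its degrees in $x$ and
$y$ are less than $a_x$ and $a_y$. A bar denotes reduction modulo $\mm$. Bold
letters denote vectors and matrices, and $\id{\bF}$ is the ideal generated by the
entries of $\bF$.

\section{Arithmetic modulo triangular sets}\label{sec:tri}

In this section, $\B=\A/\mm^\lambda$ for some $\lambda\ge1$. A \emph{triangular
set of degree $(m,n)$} is a pair $(N,P)$, where $N\in\B[x]$ is monic of degree
$m\ge1$ and $P\in\B[x,y]$ is monic of degree $n\ge1$ in $y$. It is given by $N$
and $P\brem N$. Each class in $\B[x,y]/\id{N,P}$ has a unique representative of
bidegree less than $(m,n)$, its \emph{canonical lift}. A product in this ring
takes $\softO(mn)$ operations in $\B$.

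\subsection{Reduction}

For bit complexity, we rely on the following result of Kedlaya and Umans.

\begin{theorem}[{\cite[Corollary~4.5]{KeUm11}}]\label{thm:KU}
Fix $\epsilon>0$, and let $\B'=(\Z/r\Z)[z]/\id{H}$ with $H$ monic. For $e$ large
enough and $\nu\le e^{o(1)}$, a polynomial over $\B'$ in $\nu$ variables, of
degree less than $e$ in each, can be evaluated at $L$ points of $\B'^{\nu}$
deterministically in $(e^\nu+L)^{1+\epsilon}(\log|\B'|)^{1+o(1)}$ bit operations.
\end{theorem}

The second item below is the baby steps / giant steps method
of~\cite{BrKu78,NuZi04}. The third follows~\cite{KeUm11}; see
also~\cite{PoSc13,LMS13}. We include proofs because we need arbitrary degree
shapes and base rings.

\begin{proposition}\label{prop:tri}
Let $(N,P)$ be a triangular set of degree $(m,n)$, let $u_1,\dots,u_q$ in
$\B[x,y]$ have bidegree less than $(a_x,a_y)$, and put $\Delta=a_xa_y+mn$. The
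remainders of the $u_i$'s modulo $(N,P)$ can be computed within each of the
following bounds:
\begin{enumerate}
\item $\softO(q(\Delta+a_ym))$ operations in $\B$;
\item $\softO((q\max(q,a_y))^{(\omega-1)/2}\Delta)$ operations in $\B$;
\item $O(q(\Delta\lambda\log p)^{1+\epsilon})$ bit operations, for any fixed
  $\epsilon>0$, if $\B=\Z/p^\lambda\Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first item, reduce modulo $N$, then divide by $P$ in
$(\B[x]/\id{N})[y]$.

For the second, assume first that $q\le a_y$, and set
$\beta=\lceil\sqrt{qa_y}\,\rceil$, so that $q\le\beta\le a_y$. After reducing
modulo $N$, we can assume that $a_x\le m$. Compute the remainders
$Y_0,\dots,Y_\beta$ of $1,y,\dots,y^\beta$. Expand each $u_i$ in powers of
$y^\beta$. This gives at most $2\beta$ slices in all, each of the form
$\sum_{j<\beta}c_j(x)y^j$. To obtain all the sums $\sum_jc_jY_j$, cut each $Y_j$
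into $n\lceil m/a_x\rceil\le 2mn/a_x$ univariate pieces of degree less than
$a_x$. We then have to multiply a matrix of size at most $2\beta\times\beta$ by
one of size at most $\beta\times 2mn/a_x$, with entries of degree less than
$a_x$. This costs
$\softO(\beta^{\omega-1}(\beta a_x+mn))\subset\softO(\beta^{\omega-1}\Delta)$.
Horner's rule in $Y_\beta$ concludes with $O(\beta)$ products modulo $(N,P)$. If
$q>a_y$, treat the polynomials in groups of $a_y$; the cost is
$\softO(qa_y^{\omega-2}\Delta)\subset\softO(q^{\omega-1}\Delta)$.

For the third, take $q=1$, fix an integer $\nu$, and set
$e=\lceil\Delta^{1/\nu}\rceil$. We can assume that $e$ is large, since otherwise
$\Delta$ is bounded. Let $\alpha,\beta\ge0$ be minimal such that
$e^\alpha\ge a_x$ and $e^\beta\ge a_y$. Then $e^{\alpha+\beta}\le e^2\Delta$, so
$\alpha+\beta\le\nu+2$. Writing exponents in base $e$ gives
\[
u_1=\phi(x,x^e,\dots,x^{e^{\alpha-1}},y,y^e,\dots,y^{e^{\beta-1}}),
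\]
with $\phi$ of degree less than $e$ in each variable. Let $v_1,v_2,\dots$ be the
remainders of these powers of $x$ and $y$, obtained by repeated squaring. The
polynomial $U=\phi(v_1,v_2,\dots)$ has the same remainder as $u_1$, and it has
bidegree less than $((\nu+2)em,(\nu+2)en)$. By Kronecker substitution, we see $U$
and the $v_j$'s as univariate polynomials of degree less than
$L=(\nu+2)^2e^2\Delta$.

Let $H$ be monic and irreducible modulo $p$, of the least degree $\rho\ge1$ such
that $p^\rho\ge L$. If $\rho>1$ then $p<L$, and the deterministic algorithm
of~\cite{Shoup90} finds $H$ in $p^{1/2}(\rho\log p)^{O(1)}\subset\softO(L)$ bit
operations. The ring $\B[z]/\id{H}$ contains $L$ points with invertible
differences. Evaluate the $v_j$'s at these points, apply Theorem~\ref{thm:KU} to
$\phi$, interpolate $U$, and reduce it by the first item. For any fixed
$\epsilon'>0$, this takes $O((e^2\Delta\lambda\log p)^{1+\epsilon'})$ bit
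operations. It remains to take $\nu$ large and $\epsilon'$ small.
\end{proof}

\subsection{B\'ezout relations}

The next algorithm uses the idea of directed evaluation~\cite{HoLe20}, in a form
that tolerates nilpotent elements.

\begin{proposition}\label{prop:bezout}
Let $(N,P)$ be a triangular set of degree $(m,n)$, and let $u_1,\dots,u_q$
generate the unit ideal of $C=\B[x,y]/\id{N,P}$. One can find $c_1,\dots,c_q\in C$
such that $\sum c_iu_i=1$ using $\softO(qmn)$ operations in $\B$.
\end{proposition}
\begin{proof}
Consider first the same problem in $\mathbb{L}[y]/\id{P}$, for a field
$\mathbb{L}$. Put $h_0=P$, compute the extended gcds
$h_i=\gcd(h_{i-1},u_i)=a_ih_{i-1}+b_iu_i$, and return
$c_i=b_ia_{i+1}\cdots a_q\brem P$. This program performs $\softO(qn)$ ring
operations, zero tests, and inversions of elements that were tested to be
nonzero.

We run this program over $\F[x]/\id{\bar N}$, and maintain a current modulus
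$N^*$, initially equal to $\bar N$. To test an element $z$, write $N^*=N'N''$
with $N'=\gcd(N^*,z^m\brem N^*)$. Then $z$ is nilpotent modulo $N'$ and
invertible modulo $N''$, and these two factors are coprime. Replace $N^*$ by the
factor of larger degree, answering ``zero'' if it is $N'$ and ``nonzero'' if it
is $N''$. Set the other factor aside, unless it is constant.

For any irreducible factor $\pi$ of the final modulus, this run reduces modulo
$\pi$ to the run over the field $\F[x]/\id{\pi}$. Hence it takes $\softO(qmn)$
operations, and its output is correct modulo every such $\pi$. The factors set
aside have degree at most $m/2$. We reduce the input modulo all of them, proceed
recursively, and combine the results by Chinese remaindering. The recursion has
depth $O(\log m)$, and each level costs $\softO(qmn)$.

Lift the resulting $c_i$'s to $C$ and put $z=1-\sum c_iu_i$. The coefficients of
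$\bar z$ with respect to $y$ are nilpotent in $\F[x]/\id{\bar N}$, so
$z^m\in\mm C$ and $z^{\lambda m}=0$. Multiplying the $c_i$'s by
$(1+z)(1+z^2)(1+z^4)\cdots$, with $O(\log(\lambda m))$ factors, gives the result.
\end{proof}

\section{Lexicographic Gr\"obner bases}\label{sec:gb}

From now on $\mm$ is good, and we prepare the step from precision $\kappa\ge1$ to
precision $2\kappa$. We write
\[
\B=\A/\mm^{2\kappa},\qquad \ee=\mm^\kappa\B,\qquad R=\B[x,y].
\]
Thus $\ee^2=0$, and every maximal ideal of $R$ contains $\mm$.

\subsection{The structure theorem}

Lazard's theorem~\cite[Theorem~1]{Lazard85} states that $g_i=M_iG_i$, where
$G_i\in\K[x,y]$ is monic of degree $n_i$ in $y$, and $M_i=D_1\cdots D_i$ with
$D_i\in\K[x]$ monic of degree $d_i=m_i-m_{i-1}$. Moreover, for $i<s$, the
polynomials $g_{i+1}/M_{i+1},\dots,g_s/M_{i+1}$ form a Gr\"obner basis, and the
ideal they generate contains $G_i$. We put
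\[
D_{i,j}=D_{i+1}\cdots D_j\quad(i\le j),\qquad
\Gamma_i=G_i\brem D_{i+1}\quad(i<s).
\]
All these polynomials are obtained from $\G$ by divisions by monic polynomials,
so they have coefficients in $\A_\mm$. We use the same names for their images in
$R$. Define the ideals
\[
I_i=\id{g_i/M_i,\dots,g_s/M_i}\subset R,\qquad 0\le i\le s.
\]
In particular, $I_0$ is generated by $\G\brem\mm^{2\kappa}$, and $I_s=R$. Let
$R_{\mathsf T}$ be the $\B$-module spanned by the monomials under the staircase.

\begin{lemma}\label{lem:chain}
The following properties hold.
\begin{enumerate}
\item $R=I_0\oplus R_{\mathsf T}$. The component of $u\in R$ in $R_{\mathsf T}$
  is called its \emph{normal form}.
\item $I_i+\id{D_{i+1}}=\id{D_{i+1},\Gamma_i}$ for $i<s$.
\item For $i\le j$, we have $I_i\subset I_j$ and $I_i:D_{i,j}=I_j$.
\item $I_0=\id{f_1,\dots,f_t}+I_0^2+\mm I_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
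Division by a Gr\"obner basis with coefficients in $\A_\mm$ and leading
coefficients $1$ creates no denominator. Therefore $\A_\mm[x,y]$ is the direct
sum of $\id{\G}$ and of the span of the monomials under the staircase. For the
same reason, the memberships in Lazard's theorem hold over $\A_\mm$, as do the
memberships $f_j\in\id{\G}$. Reducing modulo $\mm^{2\kappa}$, we get the first
item, as well as $G_i\in I_{i+1}$ and $f_j\in I_0$.

By definition, $I_i=\id{G_i}+D_{i+1}I_{i+1}$. This gives the second item and the
inclusions $D_{i+1}I_{i+1}\subset I_i\subset I_{i+1}$. Suppose that
$D_{i+1}u=qG_i+D_{i+1}v$ with $v\in I_{i+1}$. As $G_i$ is monic in $y$, it is not
a zero divisor modulo $D_{i+1}$, so $q=D_{i+1}q'$ for some $q'$. Then
$u=q'G_i+v$ is in $I_{i+1}$. The third item follows by induction on $j-i$.

Finally, let $\bar J=\id{\bar f_1,\dots,\bar f_t}$. Since $\mm$ is good,
$\bar J=\bar I_0I'$ with $\bar I_0+I'=\id{1}$, whence $\bar I_0=\bar I_0^2+\bar J$.
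It follows that $I_0=\id{f_1,\dots,f_t}+I_0^2+(I_0\cap\mm R)$, and
$I_0\cap\mm R=\mm I_0$ by the first item.
\end{proof}

\begin{lemma}\label{lem:bounds}
We have $s\le n_0\le d$, $s(s+1)/2\le\delta\le d^2$, and $n_{j-1}m_j\le\delta$
for $1\le j\le s$.
\end{lemma}
\begin{proof}
The inequalities that do not involve $d$ follow from
$\delta=\sum_jd_jn_{j-1}$ and the fact that the $n_j$'s decrease. The points of
$V(\bar I_0)$ are isolated in $V(\bar J)$, so $\delta\le d^2$ is B\'ezout's
inequality. For the same reason, if $\pi$ is an irreducible factor of $\bar D_1$,
some $\bar f_j$ is nonzero modulo $\pi$. It is a multiple of $\bar\Gamma_0$
modulo $\pi$, so $n_0\le d$.
\end{proof}

\subsection{Blocks and skeleton}

The rectangle enclosing the staircase can be much larger than $\delta$. As with
the shells of~\cite{HyMeScSt19,ScSt24}, we replace it by a few smaller
rectangles. Set $i_0=0$ and, as long as $i_b<s$, let $i_{b+1}$ be the least index
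such that $n_{i_{b+1}}\le n_{i_b}/2$. The process stops at $i_\ell=s$, with
$\ell\le1+\log_2n_0$. The indices $i_b\le i<i_{b+1}$ form the $b$th
\emph{block}. Since $n_{i_b}<2n_{i_{b+1}-1}$, Lemma~\ref{lem:bounds} gives
\begin{equation}\label{eq:box}
n_{i_b}m_{i_{b+1}}\le2\delta .
\end{equation}

\begin{definition}
The {\bf skeleton} of $\G$ consists of the pairs $(D_{i+1},\Gamma_i)$ for
$0\le i<s$, and of the polynomials $G_{i_b}$ for $0\le b<\ell$.
\end{definition}

The skeleton has $O(\ell\delta)$ coefficients, and it is all that we carry from
one iteration to the next. It does not determine $\G$: the missing information is
extracted again from $f_1,\dots,f_t$ at each precision.

\begin{example}
The running example of~\cite{ScSt24} has
$\G=(y^4+\frac{17}{14}xy-\frac{17}{7}x^2,\ xy^3-\frac{10}{9}x^3,\ x^2y-2x^3,\ x^4)$.
Here $(i_0,i_1,i_2)=(0,2,3)$. The skeleton consists of $(x,y^4)$, $(x,y^3)$,
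$(x^2,y-2x)$, $G_0=g_0$ and $G_2=y-2x$.
\end{example}

Suppose that we know the skeleton modulo $\mm^\kappa$. We lift it to polynomials
$\tilde D_{i+1},\tilde\Gamma_i,\tilde G_{i_b}$ in $R$, with the same supports and
with leading coefficients $1$. Define
\[
\tilde D_{i,j}=\tilde D_{i+1}\cdots\tilde D_j,\qquad
N_{i,j}=\tilde D_{i,j}^{\,3},\qquad
P_b=\prod_{b\le a<\ell}\tilde G_{i_a}^{\,3},\qquad S_b=R/\id{P_b},
\]
so that $P_\ell=1$ and $S_\ell=0$. If $\tilde U\equiv U\bmod\ee$, then
$\tilde U^3=U^2(U+3(\tilde U-U))$, because $\ee^2=0$. As a result,
\begin{equation}\label{eq:cubes}
D_{i,j}^2\text{ divides }N_{i,j},\qquad P_b\in I_{i_b}^2,\qquad
P_{b+1}\text{ divides }P_b,\qquad \deg_yP_b\le6n_{i_b}.
\end{equation}
Thus, although we know $\G$ only modulo $\mm^\kappa$, computing modulo these
polynomials is meaningful at precision $2\kappa$.

The ring $S_b$ is a free $\B[x]$-module, so monic polynomials in $x$ are not zero
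divisors in it. For $j\ge i_b$ the ideal $I_j$ contains $P_b$, and we also write
$I_j$ for its image in $S_b$. The third item of Lemma~\ref{lem:chain} remains
true for these images.

\subsection{Local generators}

\begin{definition}
Let $j\ge i_b$ and let $M\in\B[x]$ be monic. A column vector $\bF\in S_b^{t+1}$
{\bf generates $I_j$ above $M$} if $I_j=\id{\bF}+MI_j$ holds in $S_b$.
\end{definition}

\begin{lemma}\label{lem:local}
Let $\bF$ have entries in $I_j$, and choose representatives for them in $R$. Then
$\bF$ generates $I_j$ above $M$ if and only if these representatives generate
$I_jR_\nn$ for every maximal ideal $\nn$ of $R$ containing $P_b$ and $M$. For
such an $\nn$, we have $P_b\in\nn I_jR_\nn$.
\end{lemma}
\begin{proof}
If $I_j\subset\nn$, the last claim follows from $P_b\in I_j^2$. Otherwise it
follows from $I_jR_\nn=R_\nn$. The module $I_j/(\id{\bF,P_b}+MI_j)$ is
annihilated by $P_b$ and $M$, so it vanishes if and only if its localizations at
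these ideals $\nn$ vanish. Since $\id{P_b}+MI_j\subset\nn I_jR_\nn$, Nakayama's
lemma concludes.
\end{proof}

In particular, the property depends only on the irreducible factors of $\bar M$,
and it passes to divisors of $M$. The polynomials $f_1,\dots,f_t$ need not
generate $I_0$ above $M_s$, since they may have other solutions on the same
vertical lines. One more generator takes care of this.

\begin{lemma}\label{lem:W}
Given $\G\brem\mm$, one can compute in $\softO(s\delta)$ operations in $\F$
polynomials $V_b\in\F[x]$ of degree at most $m_s$, and $W_b\in\F[x,y]$ of degrees
at most $2m_{i_{b+1}}$ in $x$ and $n_{i_b}$ in $y$, for $0\le b<\ell$, with the
following property. For any $\kappa$ and any lift $W\in R$ of $\sum_bV_bW_b$, the
vector
\[
\bF_0=(f_1,\dots,f_t,W^{2\kappa\delta})^{\top}\in S_0^{t+1}
\]
generates $I_0$ above $M_s$.
\end{lemma}
\begin{proof}
For $i<s$, let $E_i$ be the largest monic divisor of $\bar D_{i+1}$ coprime to
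$\bar M_i$. Let $E$ be the product of all the $E_i$'s, and let $E^{(b)}$ be their
product over the $b$th block. Put
\[
V_b=E/E^{(b)},\qquad W_b=\sum_{i_b\le i<i_{b+1}}(E^{(b)}/E_i)\,\bar\Gamma_i .
\]
The degree bounds are clear. By~\eqref{eq:box}, each index $i$ contributes
$\softO(\delta)$ to the cost.

An irreducible factor $\pi$ of $\bar M_s$ divides exactly one $E_i$. Modulo
$\pi$, the polynomial $\bar W=\sum_j(E/E_j)\bar\Gamma_j$ is then a unit times
$\bar\Gamma_i$. As $\bar M_i$ is a unit modulo $\pi$ and
$M_iI_i\subset I_0\subset I_i$, we get
\[
\bar I_0+\id{\pi}=\bar I_i+\id{\pi}=\id{\bar\Gamma_i,\pi}=\id{\bar W,\pi}.
\]
So a maximal ideal $\nn$ that contains $M_s$ contains $W$ if and only if it
contains $I_0$.

Since $M_s\in I_0$, it follows that $\bar W$ is nilpotent in the algebra
$\F[x,y]/\bar I_0$, which has dimension $\delta$. Hence $W^\delta\in I_0+\mm R$
and $W^{2\kappa\delta}\in I_0$. Now let $\nn$ contain $M_s$. If
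$I_0\not\subset\nn$, then $W$ is a unit in $R_\nn$. If $I_0\subset\nn$, then
$f_1,\dots,f_t$ generate $I_0R_\nn$, by the last item of Lemma~\ref{lem:chain}
and Nakayama's lemma. We conclude by Lemma~\ref{lem:local}.
\end{proof}

\section{Transition matrices}\label{sec:trans}

In this section we fix a block $b$, and write $P=P_b$, $S=S_b$ and $n=\deg_yP$.
Indices satisfy $i_b\le i<j\le i_{b+1}$. Elements of $S$ are identified with
polynomials of degree less than $n$ in $y$. The vectors $\bF$ below are exact
elements of $S^{t+1}$, but the algorithms only see them modulo some $N_{i,j}$.

\subsection{Basic definitions}

\begin{definition}
Let $\bF$ generate $I_i$ above $D_{i,j}$. A square matrix $\bT$ over $S$ is a
{\bf transition matrix} for $(\bF,i,j)$ if $\bT\bF=D_{i,j}\bF'$, where $\bF'$
generates $I_j$ above $D_{i,j}$.
\end{definition}

The definition gives no control away from the roots of $D_{i,j}$. We regain it as
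follows. Given a monic $M\in\B[x]$, let $M'$ be the largest monic divisor of
$\bar M$ coprime to $\bar D_{i,j}$. Let $v\in\B[x]$ lift an inverse of
$\bar D_{i,j}^2$ modulo $M'$, and put $\theta=vD_{i,j}^2$. This polynomial is
computed in time softly linear in $\deg M+\deg D_{i,j}$. We set
\[
\textsc{Adjust}(\bT,D_{i,j},M)=\Id+(1-\theta)(\bT-\Id).
\]

\begin{lemma}\label{lem:adjust}
Let $\bT$ be a transition matrix for $(\bF,i,j)$.
\begin{enumerate}
\item Any matrix congruent to $\bT$ modulo $D_{i,j}^2$ is a transition matrix for
  $(\bF,i,j)$.
\item If $\bF$ generates $I_i$ above $M$ and
  $\bT^*=\textsc{Adjust}(\bT,D_{i,j},M)$, then $\bT^*\bF/D_{i,j}$ generates $I_j$
  above $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first item, $\bF'$ changes by a vector with entries in
$D_{i,j}I_i\subset D_{i,j}I_j$, which does not affect $\id{\bF'}+D_{i,j}I_j$.

In the second, $\bT^*$ is a transition matrix by the first item. Let $\nn$ be a
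maximal ideal containing $P$ and $M$. If it contains $D_{i,j}$, the condition in
Lemma~\ref{lem:local} holds at $\nn$. If not, then $I_iR_\nn=I_jR_\nn$. Besides,
$\nn$ contains $M'$ in this case, so that $\theta\equiv1$ and $\bT^*\equiv\Id$
modulo $\nn$. Thus $\bT^*/D_{i,j}$ is invertible at $\nn$, and the condition
holds as well.
\end{proof}

By~\eqref{eq:cubes}, it is enough to know a transition matrix modulo $N_{i,j}$.

If $t\le s$, transition matrices are stored densely. If $t>s$, they are stored as
$\Id+\bX\bY$, where $\bX$ has $j-i\le s$ columns and $\bY$ has $j-i$ rows. This
form is preserved by \textsc{Adjust}, and also by products, since
\[
(\Id+\bX_2\bY_2)(\Id+\bX_1\bY_1)=\Id+\bX_1\bY_1+\bX_2\big(\bY_2+(\bY_2\bX_1)\bY_1\big).
\]
In both cases, a matrix is described by $O(t\tau)$ ring elements. Multiplying two
of them, or applying one to at most $\tau$ vectors, takes $O(t\tau^{\omega-1})$
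ring operations.

\subsection{A single stair}

The following algorithm lifts the pair $(D_{i+1},\Gamma_i)$, and crosses the link
from $I_i$ to $I_{i+1}$. We abbreviate $\tilde D=\tilde D_{i+1}$ and
$\tilde\Gamma=\tilde\Gamma_i$, and we write $C=R/\id{\tilde D,\tilde\Gamma}$.

\begin{algorithm}[H]
\caption{\textsc{LiftOneStair}$(i,\bF)$}
\begin{algorithmic}[1]
\Require $\bF$ and $P$ modulo $\tilde D^3$, where $\bF$ generates $I_i$ above $D_{i+1}$
\Ensure $D_{i+1}$, $\Gamma_i$, and a transition matrix for $(\bF,i,i+1)$ modulo $\tilde D^3$
\State divide by $\tilde\Gamma$, then by $\tilde D$, to write
  $\bF=\bA\tilde\Gamma+\bB\tilde D+\br$ with $\br$ reduced \label{l:div}
\State find a row vector $\bv$ such that $\bv\bA=1$ in $C$ \label{l:v}
\State $\bB'\gets\bB-\bA(\bv\bB)$ and $\br'\gets\br-\bA(\bv\br)$ in $C^{t+1}$
\State let $(B'_h)_h$ and $(r'_h)_h$ list the coefficients in $y$ of the entries of $\bB'$ and $\br'$
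\State find $(w_h)_h$ such that $\sum_hw_hB'_h=1$ in $\B[x]/\id{\tilde D}$ \label{l:w}
\State $\eta\gets\sum_hw_hr'_h$ in $\B[x]/\id{\tilde D}$, and $\gamma\gets\bv(\br-\bB\eta)$ in $C$ \label{l:eta}
\State $D\gets\tilde D+\eta$ and $\Gamma\gets\tilde\Gamma+\gamma$ \Comment{canonical lifts}
\State $\bU\gets$ canonical lift of the quotient of $\bF$ by $\Gamma$ in $(\B[x]/\id{D})[y]$ \label{l:U}
\State find a row vector $\bc$ such that $\bc\bU=1$ in $R/\id{\tilde D^3,P}$, and store it \label{l:c}
\State \Return $D$, $\Gamma$ and $\bT=\Id+(D-1)\bU\bc$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:stair}
Algorithm \textsc{LiftOneStair} is correct, and uses $\softO(t\tau nd_{i+1})$
operations in $\B$. The stored vector satisfies
$\bc\bF\equiv\Gamma_i\bmod\id{D_{i+1},P}$.
\end{proposition}
\begin{proof}
In this proof, $D$ and $\Gamma$ denote the true polynomials $D_{i+1}$ and
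$\Gamma_i$, and $\bU$ is defined from them as in Line~\ref{l:U}. We put
$\eta=D-\tilde D$ and $\gamma=\Gamma-\tilde\Gamma$. These have coefficients in
$\ee$, and they are reduced modulo $(\tilde D,\tilde\Gamma)$. The entries of
$\bF$ lie in $I_i\subset\id{D,\Gamma}$, so $\bF\equiv\bU\Gamma\bmod D$. The
assumption on $\bF$ reads
\begin{equation}\label{eq:gen}
I_i=\id{\bF,P}+DI_i\quad\text{in }R.
\end{equation}

\emph{Lines~\ref{l:v} and~\ref{l:c} are well defined.} Let us work modulo $D$.
Since $P\in I_i^2$, we have $P\equiv\Gamma^2z$ for some $z$. By~\eqref{eq:gen},
$\Gamma\equiv\bq\bF+wP$ for some $\bq$ and $w$. Cancelling $\Gamma$, which is
monic in $y$, gives $\bq\bU\equiv1-w\Gamma z$. As $(\Gamma z)^2\equiv Pz$, the
element $\bq\bU$ is a unit modulo $\id{D,P}$. The ideal $\id{\tilde D^3,P}$ has
the same radical as $\id{D,P}$, so $\bc$ exists. The last claim of the
proposition follows, because $D$ divides $\tilde D^3$. Finally, $\bA\equiv\bU$
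modulo $\id{\ee,D}$, by uniqueness of Euclidean division, and $P\in\id{D,\Gamma}$.
Hence $\bv$ exists as well.

\emph{The linear equation.} Reducing Line~\ref{l:div} modulo $\ee$ shows that
$\br$ has coefficients in $\ee$. The entries of
\[
\br-\bA\gamma-\bB\eta=\bF-\bA\Gamma-\bB D
\]
thus lie in $\ee R\cap\id{D,\Gamma}$. Dividing such an element by $\Gamma$ and
$D$ yields a zero remainder, and quotients in $\ee R$. So these entries lie in
$\ee\id{D,\Gamma}=\ee\id{\tilde D,\tilde\Gamma}$, that is,
\begin{equation}\label{eq:linear}
\br=\bA\gamma+\bB\eta\quad\text{in }C^{t+1}.
\end{equation}
It follows that $\gamma=\bv(\br-\bB\eta)$ and $\br'=\bB'\eta$. As $\eta$ does not
involve $y$, we get $r'_h=B'_h\eta$ for all $h$. Therefore Line~\ref{l:eta}
computes the true $\eta$ and $\gamma$, provided that the $w_h$'s exist.

\emph{Line~\ref{l:w} is well defined.} In this paragraph we work modulo $\mm$,
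where $\bF=\bA\Gamma+\bB D$, and we omit the bars. Suppose that an irreducible
factor $\pi$ of $D$ divides all the $B'_h$. Let $\beta$ be the canonical lift of
$\bv\bB\in C$, so that $\bB\equiv\bA\beta\bmod\id{\pi,\Gamma}$. The polynomial
$\Gamma'=\Gamma+\beta D$ is monic of degree $n_i$ in $y$. The ideal
$\mathfrak c=\id{\pi D,\Gamma'}$ contains $D\id{\pi,\Gamma}$, so it contains the
entries of
\[
\bF=\bA\Gamma'+D(\bB-\bA\beta).
\]
It also contains $\id{D,\Gamma'}^2=\id{D,\Gamma}^2$, and thus $P$ and $DI_i$.
By~\eqref{eq:gen}, we get $I_i\subset\mathfrak c$, and in particular
$DG_{i+1}\in\mathfrak c$. Modulo $\pi D$, the polynomial $DG_{i+1}$ is then a
multiple of $\Gamma'$ of degree $n_{i+1}<n_i$ in $y$, so it vanishes. This is
impossible, since its leading coefficient is $D$. Hence the $B'_h$ generate the
unit ideal modulo $\mm$, and so they generate the unit ideal of
$\B[x]/\id{\tilde D}$.

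\emph{The transition matrix.} Lift $\bc$ to $R$. By~\eqref{eq:cubes}, we have
$\bc\bU\equiv1\bmod\id{D^2,P}$. Modulo $\id{D,P}$, this gives
$\bT\bF\equiv(\Id-\bU\bc)\bU\Gamma\equiv0$. So $\bT\bF=D\bF'$ in $S$, where $\bF'$
has entries in $I_i:D=I_{i+1}$.

Let $\nn$ be a maximal ideal containing $D$ and $P$. We now work in $R_\nn$,
where $\bF$ generates $I_i$ by Lemma~\ref{lem:local}. Put
\[
\hat\bc=\bc/(\bc\bU),\qquad \mathbf{\Pi}=\bU\hat\bc,\qquad
\hat\bT=\Id+(D-1)\mathbf{\Pi}.
\]
Then $\mathbf{\Pi}^2=\mathbf{\Pi}$ and $\mathbf{\Pi}\bU=\bU$, so that
$\hat\bT\bF=D\hat\bF$ for some vector $\hat\bF$. We have
$\hat\bT\equiv\bT\bmod\id{D^2,P}$, and $D$ is not a zero divisor modulo $P$.
Hence the entries of $\hat\bF-\bF'$ lie in $\id{P}+DI_i\subset\nn I_{i+1}$. By
Nakayama's lemma, it is enough to prove that $\hat\bF$ generates $I_{i+1}$.

The identity $(\mathbf{\Pi}+D(\Id-\mathbf{\Pi}))\hat\bT=D\,\Id$ shows that
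$\id{\bF}\subset\id{\hat\bF}$. Take $u\in I_{i+1}$, and write $Du=\bq\bF$. Then
$(\bq\bU)\Gamma\equiv0\bmod D$, so $\bq\bU=Dw$ for some $w$. We deduce that
\[
D\,\bq\hat\bF=\bq\hat\bT\bF=Du+(D-1)Dw\,\hat\bc\bF .
\]
After cancelling $D$, this shows that $u\in\id{\hat\bF}$, as required.

\emph{Cost.} Knowing $\bF$ modulo $\tilde D^3$ determines $\br$, the images of
$\bA$ and $\bB$ in $C$, and $\bU$. All divisions and products involve $O(t)$
polynomials of bidegree $(O(d_{i+1}),O(n))$. Lines~\ref{l:v}, \ref{l:w}
and~\ref{l:c} cost $\softO(tnd_{i+1})$ by Proposition~\ref{prop:bezout}; at
Line~\ref{l:w}, it is applied to $(t+1)n_i$ elements and to the triangular set
$(\tilde D,y)$. Writing down $\bT$ takes $O(t\tau)$ products.
\end{proof}

\begin{example}
Let $\B=\Z/p^2\Z$ and $\bF=(y^2-py,\ xy,\ x^2-px)^\top$. These equations define
three points, which merge into one point of multiplicity $3$ modulo $p$. With
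$\tilde D=x$ and $\tilde\Gamma=y^2$, we find $\bA=(1,0,0)^\top$,
$\bB=(0,y,x-p)^\top$ and $\br=(-py,0,0)^\top$. This gives $\eta=0$, $\gamma=-py$,
and $\bT=\mathrm{diag}(x,1,1)$, so that $\bF'=(y^2-py,\ y,\ x-p)^\top$. A second
call, with $\tilde D=x$ and $\tilde\Gamma=y$, returns $D_2=x-p$ and $\Gamma_1=y$.
\end{example}

\subsection{The main recursion}

We now compose the stairs of a block. The algorithm below stores the pairs
$(D_{l+1},\Gamma_l)$ found at the leaves. At each inner node, it also stores
$D_{i,h}$, $D_{h,j}$, and $\bF$ and $\bT_1$ modulo $N_{i,j}$. The matrices
returned by the recursive calls are lifted canonically to $S$.

\begin{algorithm}[H]
\caption{\textsc{LiftStairs}$(i,j,\bF)$}
\begin{algorithmic}[1]
\Require $\bF$ and $P$ modulo $N_{i,j}$, where $\bF$ generates $I_i$ above $D_{i,j}$
\Ensure $D_{i,j}$ and a transition matrix for $(\bF,i,j)$ modulo $N_{i,j}$
\If{$j=i+1$} \Return $D_{i+1}$ and the matrix given by \textsc{LiftOneStair}$(i,\bF)$ \EndIf
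\State $h\gets\lfloor(i+j)/2\rfloor$
\State $D_{i,h},\bT_1\gets\textsc{LiftStairs}(i,h,\bF\brem N_{i,h})$
\State $\bT_1\gets\textsc{Adjust}(\bT_1,D_{i,h},\tilde D_{i,j})$
\State $\bF'\gets\bT_1\bF/D_{i,h}$ modulo $N_{h,j}$ \label{l:Fp}
\State $D_{h,j},\bT_2\gets\textsc{LiftStairs}(h,j,\bF')$
\State $\bT_2\gets\textsc{Adjust}(\bT_2,D_{h,j},\tilde D_{i,j})$
\State \Return $D_{i,h}D_{h,j}$ and $\bT_2\bT_1$ modulo $N_{i,j}$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:stairs}
Algorithm \textsc{LiftStairs} is correct. On a whole block, it uses
$\softO(t\tau^{\omega-1}\delta)$ operations in $\B$.
\end{proposition}
\begin{proof}
Correctness is proved by induction on $j-i$, the base case being
Proposition~\ref{prop:stair}. The polynomials $D_{i,j}$ and $\tilde D_{i,j}$
agree modulo $\mm$, so generation above one of them is the same as generation
above the other. The vector $\bF$ generates $I_i$ above $D_{i,h}$, so the first
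recursive call is valid. By Lemma~\ref{lem:adjust}, the exact vector
$\bF'=\bT_1\bF/D_{i,h}$ generates $I_h$ above $D_{i,j}$, and thus above
$D_{h,j}$. Since $D_{i,h}N_{h,j}$ divides $N_{i,j}$, knowing $\bT_1\bF$ modulo
$N_{i,j}$ is enough to carry out Line~\ref{l:Fp}. So the second call is valid
too. By Lemma~\ref{lem:adjust} again, the vector
$\bT_2\bT_1\bF/D_{i,j}=\bT_2\bF'/D_{h,j}$ generates $I_j$ above $D_{i,j}$.

The work at node $(i,j)$ amounts to $O(t\tau^{\omega-1})$ products and divisions
in bidegree $(O(m_j-m_i),O(n))$. Summed over a level of the recursion, this is
$\softO(t\tau^{\omega-1}nm_{i_{b+1}})$. There are $O(\log(s+1))$ levels, and
$nm_{i_{b+1}}\le12\delta$ by~\eqref{eq:box} and~\eqref{eq:cubes}.
\end{proof}

\section{Reduction modulo a lexicographic Gr\"obner basis}\label{sec:red}

We now use the data stored by \textsc{LiftStairs} to compute normal forms, first
inside one block and then across all blocks. The polynomials $g_i$ are never
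needed.

\subsection{Reduction inside a block}

We keep the notation of Section~\ref{sec:trans}. Below, $(i,j)$ is a node of the
recursion tree of \textsc{LiftStairs}, and $h,\bF,\bT_1,\bc$ are the data attached
to it.

\begin{algorithm}[H]
\caption{\textsc{PartialReduction}$(i,j,u)$}
\begin{algorithmic}[1]
\Require $u\in S$, given modulo $D_{i,j}$
\Ensure $r\in R$, and a row vector $\bQ$ modulo $D_{i,j}$
\If{$j=i+1$}
  \State write $u=w\Gamma_i+r$ by Euclidean division in $(\B[x]/\id{D_{i+1}})[y]$
  \State \Return the canonical lift of $r$, and $w\bc$
\EndIf
\State $r',\bQ'\gets\textsc{PartialReduction}(i,h,u\brem D_{i,h})$
\State $u'\gets(u-r'-\bQ'\bF)/D_{i,h}$ modulo $D_{h,j}$ \Comment{$\bQ'$ is lifted canonically}
\State $r'',\bQ''\gets\textsc{PartialReduction}(h,j,u')$
\State \Return $r'+D_{i,h}r''$ and $\bQ'+\bQ''\bT_1$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:partial}
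The output satisfies $u\equiv r+\bQ\bF\bmod D_{i,j}$ in $S$. Besides,
$r=\sum_{i\le l<j}D_{i,l}\,r_l$, with $r_l$ of bidegree less than
$(d_{l+1},n_l)$. On a whole block, $q$ inputs are processed using
$\softO(\lceil q/\tau\rceil t\tau^{\omega-1}\delta)$ operations in $\B$.
\end{lemma}
\begin{proof}
At a leaf, the congruence follows from the last claim of
Proposition~\ref{prop:stair}. At an inner node, induction shows that the division
by $D_{i,h}$ is exact, and that $u'\equiv r''+\bQ''\bF'\bmod D_{h,j}$. Multiply
this by $D_{i,h}$, and use $D_{i,h}\bF'=\bT_1\bF$ to obtain the congruence for
$u$. The form of $r$ follows by induction as well.

For the cost, we process the inputs in groups of $\tau$. For each group, a node
performs $O(t\tau^{\omega-1})$ products and divisions in bidegree
$(O(m_j-m_i),O(n))$. We conclude as in Proposition~\ref{prop:stairs}.
\end{proof}

\subsection{Passing from one block to the next}

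An element of $S_b$ is in general too large to be written down. For
$b\le a<\ell$, consider the quotient of $S_b$ given by
\[
C_{b,a}=R/\id{N_{i_b,i_{a+1}},\,P_a}.
\]
By~\eqref{eq:box} and~\eqref{eq:cubes}, it has rank at most $36\delta$ over $\B$.
The images of $u\in S_b$ in $C_{b,b},\dots,C_{b,\ell-1}$ are called its
\emph{residues}, and they are the only form in which we store $u$. We write
$D^{(b)}=D_{i_b,i_{b+1}}$.

We precompute the remainders $P_{a'}\brem N_{i_b,i_{a+1}}$, for all
$b\le a\le a'<\ell$. Each of them is obtained in $\softO(\delta)$ operations, by
reducing the factors of $P_{a'}$ and multiplying them. Recall that $\ell$ is
logarithmic in $d$, so powers of $\ell$ are absorbed by the $\softO$ notation.

\begin{lemma}\label{lem:res}
Each of the following tasks takes $\softO(\delta)$ operations in $\B$.
\begin{enumerate}
\item Add or multiply elements of $S_b$ given by their residues. Find the
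  residues of a polynomial in $\B[x]$ of degree $O(\delta)$, or of a monomial of
  degree $O(\delta)$.
\item Given the residues of an element $u\in S_b$ divisible by $D^{(b)}$, find
  the residues of the image of $u/D^{(b)}$ in $S_{b+1}$.
\item Given $u\in C_{b,b}$, find the residues of some preimage of $u$ in $S_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item is clear, using repeated squaring for monomials. The second holds
because $D^{(b)}N_{i_{b+1},i_{a+1}}$ divides $N_{i_b,i_{a+1}}$ for $a>b$.

For the third, we use a mixed radix expansion. This device is applied to the
variable $x$ in~\cite{ScSt24}; we apply it to $y$. Successive divisions by
$P_{b+1},\dots,P_{\ell-1}$ modulo $N_{i_b,i_{b+1}}$ give
\[
u=\sum_{b\le a'<\ell}u_{a'}P_{a'+1}\quad\text{in }C_{b,b},
\]
with $\deg_xu_{a'}<3m_{i_{b+1}}$ and $\deg_y(u_{a'}P_{a'+1})<\deg_yP_{a'}$. We
take for preimage the same sum, read in $S_b$. In $C_{b,a}$, the terms with
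$a'<a$ vanish, because $P_a$ divides $P_{a'+1}$. Each remaining term is a product
in bidegree $(O(m_{i_{a+1}}),O(n_{i_a}))$, which costs $\softO(\delta)$
by~\eqref{eq:box}.
\end{proof}

\begin{algorithm}[H]
\caption{\textsc{LiftAllStairs}$(\bF_0)$}
\begin{algorithmic}[1]
\Require the residues of $\bF_0\in S_0^{t+1}$, which generates $I_0$ above $M_s$
\For{$b=0,\dots,\ell-1$}
  \State $D^{(b)},\bT\gets\textsc{LiftStairs}(i_b,i_{b+1},\bF_b)$ \Comment{uses the image of $\bF_b$ in $C_{b,b}$}
  \State lift $\bT$ to $S_b$ by Lemma~\ref{lem:res}(3) \Comment{if $t>s$, lift its two factors}
  \State $\bT\gets\textsc{Adjust}(\bT,D^{(b)},\tilde D_{0,s})$
  \State $\bF_{b+1}\gets$ image of $\bT\bF_b/D^{(b)}$ in $S_{b+1}^{t+1}$ \Comment{computed and stored as residues}
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:all}
For all $b<\ell$, the vector $\bF_b$ generates $I_{i_b}$ above $M_s$. Algorithm
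\textsc{LiftAllStairs} finds all the pairs $(D_{i+1},\Gamma_i)$ over $\B$, using
$\softO(t\tau^{\omega-1}\delta)$ operations in $\B$.
\end{proposition}
\begin{proof}
Suppose that the first claim holds for $b$. Then the call to \textsc{LiftStairs}
is valid. By Lemma~\ref{lem:adjust}, $\bT\bF_b/D^{(b)}$ generates $I_{i_{b+1}}$
above $M_s$ in $S_b$, and so does its image in $S_{b+1}$. The cost follows from
Proposition~\ref{prop:stairs} and $O(t\tau)$ uses of Lemma~\ref{lem:res} in each
block.
\end{proof}

\subsection{The main algorithm}

\begin{algorithm}[H]
\caption{\textsc{Reduction}$(u)$}
\begin{algorithmic}[1]
\Require the residues of the image $u_0\in S_0$ of $u\in R$, and the data stored by \textsc{LiftAllStairs}
\Ensure the normal form of $u$
\For{$b=0,\dots,\ell-1$}
  \State $r^{(b)},\bQ\gets\textsc{PartialReduction}(i_b,i_{b+1},u_b\brem D^{(b)})$
  \State lift $\bQ$ to $C_{b,b}$, then to $S_b$ by Lemma~\ref{lem:res}(3)
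  \State compute the residues of $r^{(b)}$ by Proposition~\ref{prop:tri} \label{l:comp}
  \State $u_{b+1}\gets$ image of $(u_b-r^{(b)}-\bQ\bF_b)/D^{(b)}$ in $S_{b+1}$
\EndFor
\State \Return $\sum_bM_{i_b}r^{(b)}$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:red}
Algorithm \textsc{Reduction} is correct. On $q$ inputs, it uses
$\softO(\lceil q/\tau\rceil t\tau^{\omega-1}\delta)$ operations in $\B$, together
with at most $\ell^2$ applications of Proposition~\ref{prop:tri}. Each of these
involves $q$ polynomials, with $a_y\le n_0$, $m\le3m_s$ and $\Delta\in O(\delta)$.
\end{proposition}
\begin{proof}
The divisions by $D^{(b)}$ are exact, by Lemma~\ref{lem:partial}. Choose
representatives of the $u_b$'s in $R$, with $u_\ell=0$. The ideal $I_{i_b}$
contains $P_b$, $D^{(b)}P_{b+1}$ and the entries of $\bF_b$. Therefore
\[
u_b\equiv r^{(b)}+D^{(b)}u_{b+1}\bmod I_{i_b}.
\]
Multiply by $M_{i_b}$, use $M_{i_b}I_{i_b}\subset I_0$, and sum over $b$. This
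shows that the output is congruent to $u$ modulo $I_0$.

By Lemma~\ref{lem:partial}, the output has the form $\sum_{l<s}M_lr_l$, where
$M_lr_l$ has bidegree less than $(m_{l+1},n_l)$. It thus lies in $R_{\mathsf T}$,
so it is the normal form of $u$. The same lemma shows that $r^{(b)}$ and
$M_{i_b}r^{(b)}$ have bidegree less than $(m_{i_{b+1}},n_{i_b})$. In view
of~\eqref{eq:box}, this gives the parameters at Line~\ref{l:comp}. The other
lines are covered by Lemmas~\ref{lem:partial} and~\ref{lem:res}.
\end{proof}

\section{Newton iteration}\label{sec:newton}

We can now assemble one iteration. The polynomials $V_b$ and $W_b$ of
Lemma~\ref{lem:W} are computed once and for all.

\begin{algorithm}[H]
\caption{\textsc{LiftOneStep}}
\begin{algorithmic}[1]
\Require $f_1,\dots,f_t$ modulo $\mm^{2\kappa}$, the skeleton modulo $\mm^\kappa$, and the $V_b$'s and $W_b$'s
\Ensure the skeleton modulo $\mm^{2\kappa}$
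\State lift the skeleton, the $V_b$'s and the $W_b$'s to $R$, and set up the rings $C_{b,a}$
\State compute the residues of $f_1,\dots,f_t$ and of the $W_b$'s by Proposition~\ref{prop:tri} \label{l:in}
\State deduce the residues of $\bF_0=(f_1,\dots,f_t,(\sum_bV_bW_b)^{2\kappa\delta})^\top$ \label{l:F0}
\State run \textsc{LiftAllStairs}$(\bF_0)$, which gives all $(D_{i+1},\Gamma_i)$
\For{$i=i_0,\dots,i_{\ell-1}$}
  \State $g_i\gets x^{m_i}y^{n_i}-\textsc{Reduction}(x^{m_i}y^{n_i})$ \label{l:g}
  \State $G_i\gets g_i/M_i$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:step}
Algorithm \textsc{LiftOneStep} is correct. It uses
$\softO(t\tau^{\omega-1}\delta)$ operations in $\B$, together with
$O(t\ell+\ell^3)$ applications of Proposition~\ref{prop:tri} with $q=1$,
$a_y\le d+1$, $m\le3m_s$ and $\Delta\in O(d^2)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:W}, $\bF_0$ is a valid input for \textsc{LiftAllStairs}. Since
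$\G$ is reduced, $x^{m_i}y^{n_i}-g_i$ lies in $R_{\mathsf T}$, so it is the normal
form of $x^{m_i}y^{n_i}$. Correctness then follows from
Propositions~\ref{prop:all} and~\ref{prop:red}.

Line~\ref{l:in} makes $(t+\ell)\ell$ calls to Proposition~\ref{prop:tri}, and
Line~\ref{l:g} makes at most $\ell^3$ calls altogether. Their parameters are as
stated, because $n_0\le d$ and $\delta\le d^2$. Line~\ref{l:F0} costs
$\softO(\delta)$ by repeated squaring, and so does each division by $M_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
From $\G\brem\mm$, we compute the skeleton modulo $\mm$ and the polynomials of
Lemma~\ref{lem:W}, in $\softO(s\delta)$ operations in $\F$. We then call
\textsc{LiftOneStep} for $\kappa=1,2,\dots,K/2$. Each call needs the $O(td^2)$
coefficients of $f_1,\dots,f_t$ modulo $\mm^{2\kappa}$. With the parameters in
Proposition~\ref{prop:step}, the first item of Proposition~\ref{prop:tri} costs
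$\softO(d^2+dm_s)$, and the second costs $\softO(d^{(\omega+3)/2})$. This gives
the first two bounds in the theorem.

After the last call, we perform Line~\ref{l:g} for all $i=0,\dots,s$
simultaneously, which yields $\G\brem\mm^K$. We use Proposition~\ref{prop:red}
with $q=s+1$, and the second item of Proposition~\ref{prop:tri}. Since
$\tau\le s\le n_0$, the cost is
$\softO(t\tau^{\omega-2}s\delta+(sn_0)^{(\omega-1)/2}\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
We run the same algorithm, using the third item of Proposition~\ref{prop:tri}.
This item is applied to $\softO(t)$ polynomials with $\Delta\in O(d^2)$, and to
$\softO(s)$ polynomials with $\Delta\in O(\delta)$. Since $\tau\le s$, the rest of
the algorithm performs $\softO(td^2+t\tau^{\omega-2}s\delta)$ operations modulo
divisors of $p^K$. Each of them takes a number of bit operations softly linear in
$K\log p$. For the last claim, note that $t\tau^{\omega-2}s\delta$ is in
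$O(s\delta)$ when $t$ is bounded, and in $O(td^2)$ when $s$ is bounded.
\end{proof}

The correctness proof uses $f_1,\dots,f_t$ only through the facts that they
belong to $I$ and that $\bar I_0=\bar J+\bar I_0^2$. This proves
Remark~\ref{rem:primary}. Indeed, if $I$ is $\id{x,y}$-primary, then $x^{m_s}$ and
$y^\delta$ belong to $\id{\G}$ over $\A_\mm$, so we may truncate the $f_j$'s
modulo $\id{x^{2m_s},y^{2\delta}}$. Every use of the first item of
Proposition~\ref{prop:tri} in \textsc{LiftOneStep} then costs
$\softO(\delta m_s)$. The same observation gives the next remark.

\begin{remark}\label{rem:lci}
Suppose that $\bar I_0$ can be generated by $\mu$ elements locally at each of its
points; for radical ideals, and more generally for local complete intersections,
we can take $\mu=2$. Replace $f_1,\dots,f_t$ by $\mu$ linear combinations of
them, with coefficients drawn at random among $\sigma$ elements of $\A$ that are
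distinct modulo $\mm$. At each of the at most $\delta$ geometric points of
$V(\bar I_0)$, these combinations generate $\bar I_0$ unless a nonzero polynomial
of degree at most $\mu$ in the coefficients vanishes. By the Schwartz--Zippel
lemma, they are a valid input with probability at least $1-\mu\delta/\sigma$. For
bounded $\mu$ and $p\ge2\mu\delta$, we obtain a Monte Carlo algorithm that uses
$O(((td^2+s\delta)K\log p)^{1+\epsilon})$ bit operations, for all $t$ and $s$.
\end{remark}

\begin{remark}\label{rem:modcomp}
Modular composition cannot be avoided. Let $\A=\F[z]$ and $\mm=\id{z}$. Let
$f_1,f_2\in\F[x,y]$ have degree $d$ and $d^2$ solutions with distinct abscissas,
with basis $(y-v(x),u(x))$. For $h\in\F[x,y]$ of degree at most $d$, Hensel's
lemma shows that $\mm$ is good for the system $(f_1+zh,f_2)$. Let
$z(\gamma_h,\eta_h)$ be the first-order correction to its basis.
Equation~\eqref{eq:linear} becomes $(h,0)^\top=\bA\gamma_h+\bB\eta_h$ over
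$\F[x]/\id{u}$, where the matrix $(\bA\ \bB)$ is invertible and does not depend on
$h$. Hence $(\gamma_h,\eta_h)=h(x,v)\,(\gamma_1,\eta_1)$, and $\gamma_1,\eta_1$
generate the unit ideal. So two liftings to precision $2$, followed by
$\softO(d^2)$ operations, compute $h(x,v)\brem u$. No softly linear algebraic
algorithm is known for this problem; see~\cite{NeSaScVi26} for recent bounds on
generic inputs.
\end{remark}

\section{Conclusion}

For a bounded number of equations, multiplicities do not make lifting more
expensive, apart from the cost of reading and writing a larger basis. Over $\Z$,
the cost is then almost linear. Over other rings, the only step that is not
softly linear is reduction modulo a triangular set, and any improvement to
Proposition~\ref{prop:tri} carries over.

Two questions remain. The first is whether the bound
$O(((td^2+s\delta)K\log p)^{1+\epsilon})$ holds for ideals that need many local
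generators; our transition matrices are then too large. The second, already
raised in~\cite{ScSt24}, concerns three or more variables, where we have no
substitute for the chain of ideals given by Lazard's theorem.

\end{document}
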